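# Joint min–max tails and the tail ratio formula for general logarithmic random energy models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ratio of the joint tail of the minimum and maximum of a Gaussian logarithmic random energy model to the product of the marginal tails, together with the positions of the two extrema. For translation-invariant models with a macroscopic limiting covariance, in any dimension, this proves the formula conjectured by Cao and Le Doussal. The result extends to every pair of temperatures and to all deviations from the Carpentier–Le Doussal regime up to extensive ones. Without translation invariance the conjectured formula is false, and we give the correct one. The proof uses neither integrability nor the freezing-duality conjecture. We apply the result to the span and to the diffusion constant.

---

Logarithmic random energy models (log-REMs) describe a particle in a Gaussian potential with logarithmic correlations [1,2]. A single extremum is by now well understood. The Fyodorov–Bouchaud law of the circular model [3] has been proved [4,5], as have convergence of the maximum [6] and freezing [7] for large classes of fields. Sharp tails are known for one multiplicative chaos mass [8,9], and sharp moderate deviations for the maximum of a branching random walk [10].

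Much less is known about two opposite extrema. Cao and Le Doussal [11] computed their joint law in the circular model, using Jack polynomials, replica continuation and the freezing-duality conjecture. They found that the joint tail is twice the product of the marginal tails. They conjectured that for any log-REM $V$ on $M$ sites this ratio equals

$$R=\lim_{M\to\infty}\frac1{M^2}\sum_{x,y}\exp\big(-\beta_c^2\,\mathbb E V_xV_y\big),\tag{1}$$

whenever the limit exists. We know of no proof for general log-REMs. The double-sum asymptotics for pairs of Gaussian suprema [12] concern a fixed field and do not apply.

This Letter settles the conjecture as a special case of one theorem on the values and positions of both extrema. The theorem also covers unequal temperatures and deviations of order $\ln M$. Both lie outside the formula of [11] even for the circular model. We assume no convergence at the lattice scale, so the marginal tails need not have limiting prefactors.

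The proof has three steps. We first estimate the logarithm of a marginal tail. Ehrhard's inequality [13], a classical tool for the law of a Gaussian supremum [14], turns this crude estimate into an exact local decay rate. We then cancel the correlation between two small regions by adding Gaussian variables, and remove these variables by a Tauberian argument.

***Model and main results.*** Let $D$ be the unit cube or the unit torus in dimension $d$. Put $\Lambda_N=\{0,\frac1N,\dots,\frac{N-1}N\}^d$, $M=N^d$ and $L=\ln M$. Limits are taken as $N\to\infty$, possibly along a subsequence, and $c$ denotes positive constants independent of $N$.

A *log-REM* is a sequence of centred Gaussian vectors $(V_x)_{x\in\Lambda_N}$ whose covariances satisfy, for a constant $K>0$,

$$\big|C_N(x,y)+2d\ln\max(|x-y|,1/N)\big|\le K.\tag{2}$$

As in [11], the variance is $2L+O(1)$ and $\beta_c=1$. For $0<\beta\le\infty$ define

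$$F_\beta(V)=\beta^{-1}\ln\sum_x e^{\beta V_x},\qquad F_\infty(V)=\max_x V_x .$$

The Gibbs measure has weights proportional to $e^{\beta V_x}$, and is uniform on the maximisers if $\beta=\infty$. Set

$$\theta_0=\max(1,1/\beta),\qquad Q=\theta_0+\theta_0^{-1},\qquad m_\beta=QL-\chi_\beta\ln L,$$

where $\chi_\beta=0,\frac12,\frac32$ for $\beta<1$, $\beta=1$, $\beta>1$ respectively. The decay rate of the tail at level $a$ will be

$$\theta_\beta(a)=\max\{1,\ 1/\beta,\ a/(2L)\}.$$

We consider two jointly Gaussian log-REMs $V,V'$. We assume that their cross-covariance $G_N(x,y)=\mathbb EV_xV'_y$ satisfies

$$G_N\le K,\qquad \sup_{|x-y|\ge\delta}|G_N-G|\to0\quad\text{for all }\delta>0,\tag{3}$$

with $G$ continuous off the diagonal. The min–max problem is the case $V'=-V$. There (3) only asks that $C_N$ have a macroscopic limit $C=-G$.

Fix $\beta,\beta'\in(0,\infty]$ and write $F=F_\beta(V)$, $F'=F_{\beta'}(V')$. Given the fields, sample sites $\xi,\xi'$ independently from the two Gibbs measures. Take any levels $a=a_N$, $b=b_N$ with

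$$a-m_\beta\to\infty,\qquad b-m_{\beta'}\to\infty,\qquad a,b=O(L).\tag{4}$$

Put $p=\mathbb P(F>a)$ and $p'=\mathbb P(F'>b)$. Let $\nu_N$ be the law of $\xi$ given $F>a$, and $\nu'_N$ that of $\xi'$ given $F'>b$. Each involves only one of the fields. By compactness we may assume that $\theta_\beta(a)\to\theta$, $\theta_{\beta'}(b)\to\theta'$, $\nu_N\to\nu$ and $\nu'_N\to\nu'$.

**Theorem.** *The measures $\nu,\nu'$ have bounded densities. For every continuous $f$ on $D^2$ and all real $u,v$,*

$$\frac{\mathbb E\big[f(\xi,\xi');\,F>a+u,\ F'>b+v\big]}{p\,p'}\longrightarrow e^{-\theta u-\theta'v}\iint f\,e^{\theta\theta'G}\,d\nu\,d\nu' .\tag{5}$$

Given both rare events, the two overshoots are therefore asymptotically independent exponentials. The positions are independent of them and have law proportional to $e^{\theta\theta'G}\,d\nu\,d\nu'$.

If $V$ is stationary on the torus and $V'=-V$, then $\nu_N$ and $\nu'_N$ are uniform by symmetry. The sums in (1) are Riemann sums of uniformly bounded functions, so we obtain the conjectured formula.

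**Corollary 1.** *Let $V$ be a stationary log-REM with macroscopic covariance $C$. Under (4),*

$$\frac{\mathbb P\big(F_\beta(V)>a,\ F_{\beta'}(-V)>b\big)}{p\,p'}\longrightarrow\iint e^{-\theta\theta'C(x,y)}\,dx\,dy .\tag{6}$$

*In particular, with $m=m_\infty$ and $R$ given by (1),*

$$\lim_{s,t\to\infty}\limsup_{N\to\infty}\left|\frac{\mathbb P(\max V>m+s,\ \min V<-m-t)}{\mathbb P(\max V>m+s)\,\mathbb P(\min V<-m-t)}-R\right|=0 .$$

The second statement follows from the first because the divergence in (4) may be arbitrarily slow.

In [11] the ratio is defined through the densities of the limit law. If that ratio has a limit, integration over a quadrant shows that it equals ours. It does have a limit when the limiting distribution function has the mixed Gumbel form $\mathbb E\exp(-We^{-s}-W'e^{-t})$. In that case $e^{s+t}$ times the joint density increases in each variable. The density is then squeezed between its averages over small neighbouring squares, which (5) determines. The marginals are treated in the same way.

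For the circular model, $C=-2\ln|e^{2\pi ix}-e^{2\pi iy}|$, and (6) equals

$$\frac{\Gamma(1+2\theta\theta')}{\Gamma(1+\theta\theta')^2}.\tag{7}$$

At $\theta=\theta'=1$ this is the value $2$ of [11], and the two positions are distributed as the eigenvalues of a Haar unitary $2\times2$ matrix. For the two $q$-correlated circles of [11], (5) gives $\int_0^1|1-qe^{2\pi ix}|^{2\theta\theta'}dx$, which reduces to their $1+q^2$.

For the zero-mean free field on the square torus, $e^{-C}=|\vartheta_1(z|i)/\eta(i)|^4e^{-4\pi(\operatorname{Im}z)^2}$. Here $z=x-y\in\mathbb C/(\mathbb Z+i\mathbb Z)$ and $\eta$ is Dedekind's function. Parseval's identity in $\operatorname{Re}z$ gives

$$R=\frac{\vartheta_2(0|2i)^2+\vartheta_3(0|2i)^2}{2\,\eta(i)^4}=\frac{4\pi^{3/2}}{\Gamma(1/4)^2}.$$

Some homogeneity and some macroscopic regularity are both needed for (1).

**Proposition.** *There are log-REMs on the circle, with site-independent variance, of each of the following kinds.*

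*(a) The macroscopic covariance is that of the circular model, so (1) gives $2$, but the tail ratio is smaller than any prescribed positive number.*

*(b) All sites are equivalent under the symmetries of the law and the limit (1) exists, but (3) fails and the tail ratio has a different limit.*

***Gaussian comparison.*** Let $X,Y$ be independent centred Gaussian vectors, and let $\Delta$ be the covariance of $Y$ minus that of $X$. With $X_t=\sqrt{1-t}\,X+\sqrt t\,Y$, the interpolation formula reads

$$\frac d{dt}\mathbb E\Psi(X_t)=\frac12\sum_{x,y}\Delta_{xy}\,\mathbb E\,\partial_x\partial_y\Psi(X_t).\tag{8}$$

We need two consequences. They are variants of the inequalities of Kahane [15] and of Joag-Dev, Perlman and Pitt [16].

**Lemma 1.** *Suppose that $|\Delta_{xy}|\le\kappa$, and that $\varphi>0$ satisfies $0\le\varphi'\le\lambda\varphi$ and $|\varphi''|\le\lambda^2\varphi$. For $\beta<\infty$,*

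$$\mathbb E\varphi(F_\beta(X))\le e^{\kappa\lambda^2/2+\kappa\lambda\beta}\,\mathbb E\varphi(F_\beta(Y)).$$

*If also $\mathbb E(Y_x-Y_y)^2\ge\mathbb E(X_x-X_y)^2$ for all $x,y$, the term $\kappa\lambda\beta$ can be omitted and $\beta=\infty$ is allowed.*

*Proof.* With Gibbs weights $\pi_x$, the right side of (8) is

$$\mathbb E\sum_{x,y}\pi_x\pi_y\Big[\tfrac12\varphi''\Delta_{xy}+\tfrac\beta4\varphi'\,(\Delta_{xx}+\Delta_{yy}-2\Delta_{xy})\Big].$$

The first term in brackets is at least $-\kappa\lambda^2\varphi/2$. The second is at least $-\kappa\lambda\beta\varphi$, and is nonnegative under the extra assumption. Integrate in $t$, and let $\beta\to\infty$ for the last claim. ∎

We apply this to $e^{\lambda t}$ and to translates of $\varphi_\lambda(t)=(1+e^{-\lambda t})^{-1}$.

**Lemma 2.** *Let $(X,Y)$ be centred and jointly Gaussian, and let $E,E'$ be open increasing sets.*

*(a) For fixed marginal laws, $\mathbb P(X\in E,Y\in E')$ is nondecreasing in the cross-covariances.*

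*(b) Suppose that all cross-covariances are at most $\kappa>0$. Let $g\sim\mathcal N(0,2\kappa)$ be independent, and add it to every coordinate. Then*

$$\mathbb P(X\in E,\,Y\in E')\le6\,\mathbb P(X+g\in E)\,\mathbb P(Y+g\in E').$$

*Proof.* For (a), apply (8) to a product of smooth increasing approximations of the two indicators.

For (b), take an independent Gaussian pair $(g,g')$ with variances $2\kappa$ and covariance $-\kappa$. The cross-covariances of $X+g$ and $Y+g'$ are nonpositive. By (a), $\mathbb P(X+g\in E,\,Y+g'\in E')$ is at most the product of the marginal probabilities. It is at least $\frac16\mathbb P(X\in E,Y\in E')$, because $\mathbb P(g,g'\ge0)=\frac16$. ∎

***Marginal tails.*** The next lemma contains all that the Theorem requires from the theory of multiplicative chaos.

**Lemma 3.** *For every log-REM and $\beta<\infty$:*

*(a) $\sup_N\mathbb Ee^{\lambda(F_\beta-m_\beta)}<\infty$ for $0<\lambda<\theta_0$;*

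*(b) $\mathbb P(F_\beta>m_\beta-c)\ge1/c$ for some $c$ and all large $N$.*

*Part (a) also holds for $\beta=\infty$, since $F_\infty\le F_2$.*

*Proof.* Cutting the torus into $2^d$ cubes reduces everything to the cube. Let $X$ be the star-scale invariant field with covariance $2d\int_1^Nk(t(x-y))\,dt/t$. Here $k$ is a smooth, radial, nonnegative covariance with compact support and $k(0)=1$. This field satisfies (2).

The variables $e^{-\beta m_\beta}M\int_De^{\beta X}$ converge in law to a variable $Z_\beta\in(0,\infty)$. This is proved in [15] for $\beta<1$, in [17] for $\beta=1$, and in [7, Theorem 2.2] for $\beta>1$. For $\beta<1$ they are bounded in $L^q$ for $q<\beta^{-2}$ [15].

Regard $V$ as a piecewise constant function on $D$. Lemma 1 extends to integrals by Riemann sums and compares $V$ with $X$. The choice $\varphi=\varphi_1(\cdot-m_\beta)$ gives (b). The choice $\varphi=e^{\lambda t}$ gives (a) for $\beta<1$.

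For $\beta\ge1$, place $\Lambda_N$ among the leaves of the dyadic $2^d$-ary tree of depth $n=\lceil\log_2N\rceil$. Let $B$ be the branching random walk with steps $\mathcal N(0,2d\ln2)$. Its variance is $2L+O(1)$ and its covariance is at most $C_N+c$. Kahane's inequality for the concave power $\lambda/\beta<1$ gives $\mathbb Ee^{\lambda F_\beta(V)}\le c\,\mathbb Ee^{\lambda F_\beta(B)}$. It remains to use

$$\mathbb P(F_\beta(B)>m_\beta+z)\le c(1+z)e^{-z},\qquad z\ge1 .$$

For $\beta>1$ this is [18, Proposition 2.1]. For $\beta=1$, put $S=2dj\ln2-B$ in generation $j$. The probability that some particle has $S\le-z$ is at most $e^{-z}$. On the complement, $\sum_{\rm leaves}e^{-S}$ has mean at most $c(1+z)/\sqrt n$, by the many-to-one formula and the ballot estimate [18, Section 4]. Markov's inequality finishes the proof. ∎

**Lemma 4.** *If $z\to\infty$ and $z=O(L)$, then with $a=m_\beta+z$,*

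$$-\ln\mathbb P(F_\beta>a)\sim I(z):=\theta_0z+\frac{(m_\beta+z-2\theta_0L)_+^2}{4L}.$$

*Proof.* We first show that, for fixed $\tau>1$,

$$\mathbb P(\max V>2\tau L)\ge M^{1-\tau^2-o(1)}.\tag{9}$$

Let $\mathcal N$ count the sites with $V_x>2\tau L$, so that $\mathbb E\mathcal N=M^{1-\tau^2+o(1)}$. We have $\mathcal Ne^{2L}\le\sum_xe^{V_x/\tau}$. Lemma 3(a) at inverse temperature $1/\tau$ therefore gives $\mathbb E\mathcal N^q\le cM^{q(\tau^{-2}-1)}$ for $1<q<\tau^2$. By Hölder's inequality,

$$\mathbb P(\mathcal N>0)\ge M^{-(\tau-1/\tau)^2q/(q-1)-o(1)}.$$

Letting $q\uparrow\tau^2$ proves (9).

We may assume that $a/(2L)\to\theta_*$.

*Case $\theta_*>\theta_0$.* Here $I(z)\sim(\theta_*^2-1)L$. The lower bound on the probability follows from (9) and $F_\beta\ge\max V$. For the upper bound, $F_\beta\le F_{1/\theta_*}$ because $1/\theta_*<\beta$. Also $a-m_{1/\theta_*}\sim(\theta_*-1/\theta_*)L$. Apply Lemma 3(a) at inverse temperature $1/\theta_*$ and let $\lambda\uparrow\theta_*$.

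*Case $\theta_*\le\theta_0$.* Here $I(z)\sim\theta_0z$, and the upper bound is Lemma 3(a). For the lower bound suppose first that $\beta<\infty$. Fix $\tau>\theta_0$, and $\varepsilon>0$ with $(1+\varepsilon)(2\theta_0-Q)<2\tau-Q$. Choose an integer $n$ such that $s=d\ln n$ satisfies

$$(2\tau-Q)s=(1+\varepsilon)z+o(1).$$

Then $s\to\infty$ and $\limsup s/L<1$.

Inside $[0,\frac12]^d$ take $n^d$ cubes with $N'=\lfloor N/4n\rfloor$ sites per side, with corners spaced by $\lfloor N/2n\rfloor$ sites. On the cube with index $i\in\Lambda_n$ define $W=U_i+V^{(i)}$. Here $U$ is a log-REM on $\Lambda_n$, and the $V^{(i)}$ are independent copies of a log-REM on $\Lambda_{N'}$, independent of $U$. By (2), the covariances of $W$ and $V$ differ by $O(1)$ on the union of the cubes.

The centring for size $N'$ is at least $m_\beta-Qs-c$. Apply (9) to $U$, and Lemma 3(b) in the cube where $U$ is largest. This gives

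$$\mathbb P(F_\beta(W)>a+\varepsilon z-c)\ge e^{-(\tau^2-1+o(1))s}.$$

Lemma 1 with $\varphi_\lambda(\cdot-a-\varepsilon z)$ then yields

$$\mathbb P(F_\beta(V)>a)+e^{-\lambda\varepsilon z}\ge e^{-(\tau^2-1+o(1))s}.$$

For large fixed $\lambda$ the second term on the left is negligible. Let $\varepsilon\downarrow0$ and then $\tau\downarrow\theta_0$. Since $(\tau^2-1)/(2\tau-Q)\to\theta_0$, the lower bound follows.

If $\beta=\infty$, the present case means that $z=o(L)$. The inequality $\sum e^{4V_x}\le e^{2\max V}\sum e^{2V_x}$ gives $\max V\ge2F_4-F_2$. Hence, with $m=m_\infty$,

$$\mathbb P(\max V>m+z)\ge\mathbb P\big(F_4>m+(1+\varepsilon)z\big)-\mathbb P\big(F_2>m+(1+2\varepsilon)z\big).$$

The right side is $e^{-(1+\varepsilon+o(1))z}$, and $\varepsilon$ is arbitrary. ∎

For $A\subset D$, let $F_A$ be the free energy of $V$ restricted to $A\cap\Lambda_N$. We use only the countably many sets that are finite unions of rational boxes. After passing to a further subsequence, $w(A)=\lim\mathbb P(F_A>a)/p$ exists for each of them. Define $F'_B$ and $w'(B)$ in the same way.

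**Lemma 5.** *For every real $u$,*

$$\mathbb P(F_A>a+u)/p\to w(A)\,e^{-\theta u}.\tag{10}$$

*Moreover, for large $N$, $\mathbb P(F>a+u)\le ce^{c|u|}p$ for all $u$.*

*Proof.* Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$. Since $F$ is a convex function of $V$, Ehrhard's inequality [13] shows that $h(t)=\Phi^{-1}(\mathbb P(F\le t))$ is concave. We also use Mills' asymptotics. As $y\to\infty$, they give $-\ln\bar\Phi(y)\sim y^2/2$ and, locally uniformly in $\ell$,

$$\bar\Phi(y+\ell/y)/\bar\Phi(y)\to e^{-\ell}.\tag{11}$$

Put $z=a-m_\beta$. We may assume that $z/L$ converges. Then $I(tz)/z\to J(t)$ for $t>0$, where $J$ is positive and continuously differentiable with $J'(1)=\theta$.

By Lemma 4, the concave functions $h(m_\beta+tz)/\sqrt z$ converge to $\sqrt{2J(t)}$. Their one-sided derivatives therefore converge locally uniformly. It follows that

$$h(a)\,[h(a+u)-h(a)]\to\theta u .\tag{12}$$

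With (11), this proves (10) for $A=D$.

For $0\le u\le z/2$, concavity gives $h(a)-h(a-u)\le cu/\sqrt z$, and both values of $h$ are of order $\sqrt z$. Thus $\mathbb P(F>a-u)\le ce^{cu}p$. For $u>z/2$ the same bound follows from $p\ge e^{-cz}$. For levels above $a$ the bound is trivial.

For general $A$, define $h_A$ from $F_A$. It is concave, and $h_A\ge h$. By (12), the concave functions $\psi_N(u)=h(a)[h_A(a+u)-h(a)]$ satisfy $\liminf\psi_N(u)\ge\theta u$ for every $u$.

If the left side of (10) tends to zero for all $u$, there is nothing to prove. Otherwise (11) shows that $\psi_N$ is bounded at one point along a subsequence. By concavity it is then locally bounded. Every limit is a concave function on $\mathbb R$ lying above $\theta u$, so it equals $\theta u$ plus a constant. Setting $u=0$ identifies the constant as $-\ln w(A)$. This argument applies within every subsequence, so (10) follows. ∎

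By dominated convergence, (10) may be averaged over a Gaussian shift $u$. Lemma 2(b) therefore gives

$$\limsup\frac{\mathbb P(F_A>a+u,\ F'_B>b+v)}{p\,p'}\le c\,w(A)w'(B)\,e^{-\theta u-\theta'v},\tag{13}$$

with $c$ independent of $A,B,u,v$. It also bounds this ratio by $ce^{c(|u|+|v|)}$ for all large $N$.

***Joint tail.*** We begin with two regions on which the cross-covariance is nearly constant.

**Lemma 6.** *Given $\gamma_0,\zeta>0$, there is $\varepsilon\in(0,1)$ with the following property. Suppose that $|\gamma|\le\gamma_0$, and that $|G_N-\gamma|\le\varepsilon$ on $A\times B$ for large $N$. Then every limit point of the ratio in (13) lies between $1-\zeta$ and $1+\zeta$ times*

$$w(A)w'(B)\,e^{\theta\theta'\gamma-\theta u-\theta'v}.\tag{14}$$

*Proof.* By (13) we may assume that $w(A)w'(B)>0$. Let $T_N(s,t)$ be the ratio in (13) at $(u+s,v+t)$, divided by (14). It is nonincreasing in each variable.

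Fix a limit point of $T_N(0,0)$. By Helly's theorem, along a subsequence $T_N\to T$ almost everywhere, with $T$ monotone and $T(0,0)$ equal to that limit point. By (13), the function $H(s,t)=e^{\theta s+\theta't}T(s,t)$ is bounded by a constant independent of $A,B,u,v,\gamma$.

Let $(g,g')$ be an independent Gaussian pair with variances $\sigma^2=\gamma_0+1$ and covariance $-\gamma$. On $A\times B$, the cross-covariances of $V+g$ and $V'+g'$ lie in $[-\varepsilon,\varepsilon]$. Lemma 2(a) compares this pair with *independent* copies of $V$ and $V'$, shifted by a Gaussian pair with variances $\sigma^2$ and covariance $\pm\varepsilon$. For the independent copies, (10) gives the limit exactly. Dominated convergence yields

$$e^{-\theta\theta'\varepsilon}\le\frac{e^{\theta s+\theta't}\,\mathbb E\,T(s-g,t-g')}{e^{\sigma^2(\theta^2+\theta'^2)/2-\theta\theta'\gamma}}\le e^{\theta\theta'\varepsilon}.$$

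The denominator is $\mathbb Ee^{\theta g+\theta'g'}$. The middle expression is thus $(\rho_\gamma*H)(s,t)$, where $\rho_\gamma$ is the Gaussian probability density obtained by tilting the law of $(g,g')$ with $e^{\theta g+\theta'g'}$.

Suppose that the lemma fails. We then obtain $\varepsilon_k\to0$, $\gamma_k\to\gamma$ and functions $H_k$ as above with $|H_k(0,0)-1|>\zeta$. By Helly's theorem again, a subsequence converges almost everywhere to a bounded $H$ with $\rho_\gamma*H=1$.

The Fourier transform of $\rho_\gamma$ has no zeros, so Wiener's Tauberian theorem gives $H=1$ almost everywhere. Since $e^{-\theta s-\theta't}H_k$ is monotone and its limit is continuous, the convergence holds at every point. Thus $H_k(0,0)\to1$, a contradiction. ∎

*Proof of the Theorem.*

*Step 1: separated sets.* If $A_1,A_2$ are at positive distance, the covariances of $V$ between them are bounded. Lemmas 2(b) and 5 give, for fixed $r$,

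$$\mathbb P(F_{A_1}>a-r,\ F_{A_2}>a-r)=O(p^2)=o(p).\tag{15}$$

Hence $\sum_iw(A_i)\le1$ for any finite family of mutually separated sets.

*Step 2: small cubes.* We use a dilation, in the spirit of the comparisons in [6]. Fix an integer $k\ge e^{2K/d}$. Let $A$ be a cube of small side $\delta$, and let $B$ be any cube of side $(k+1)\delta$. Dilation by $k$, followed by a lattice translation, maps the sites of $A$ into those of $B$. By (2), this changes covariances by at most $2K+2d\ln k$ and decreases no increment variance.

Lemma 1 thus gives $\mathbb E\varphi_\lambda(F_A-a)\le c\,\mathbb E\varphi_\lambda(F_B-a)$. For large fixed $\lambda$, Lemma 5 gives

$$\mathbb E\varphi_\lambda(F_A-a)/p\to w(A)\int\varphi_\lambda'(u)e^{-\theta u}du,$$

and likewise for $B$. Hence $w(A)\le c\,w(B)$. Summing over a number of order $\delta^{-d}$ of separated cubes $B$, we get

$$w(A)\le c\,\delta^d.\tag{16}$$

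*Step 3: one cell carries the deviation.* Let $1/\delta$ be a large integer. Put $n_0=(1+1/\delta)^d$ and $\alpha=\delta^{2d+1}$. Choose $r\ge1$ with $(n_0+d)e^{-\beta r}\le\min(\alpha,1-e^{-\beta\alpha})$. If $\beta=\infty$, take $r=1$.

For a coordinate $j$ and an integer $l$, consider the $l$ sets

$$\{x:\ x_j\in i\delta/l+\delta\mathbb Z+[0,\delta/2l]\},\qquad0\le i<l.$$

They are mutually separated, so one of them, $S_j$, has $w(S_j)\le1/l$. Removing $S_1,\dots,S_d$ from $D$ leaves at most $n_0$ separated boxes $A_i$ with sides at most $\delta$. We call them cells.

Let $\mathcal B$ be the open increasing event that some $F_{S_j}$ exceeds $a-r$, or that two of the $F_{A_i}$ do. Let $g\sim\mathcal N(0,2K)$. By (10), (15) and dominated convergence,

$$\limsup\mathbb P(V+g\in\mathcal B)/p\le d\,e^{\theta r+K\theta^2}/l .$$

Choose $l$ so that this is at most $\alpha$. Monotonicity and Lemma 2(b) then give, for large $N$,

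$$\mathbb P(\mathcal B)\le c\alpha p,\qquad\mathbb P(\mathcal B,\ F'>b)\le c\alpha\,pp',\tag{17}$$

with $c$ independent of $\delta$.

On $\{F>a\}\setminus\mathcal B$, exactly one cell has $F_{A_i}>a-r$. By the choice of $r$, this cell has Gibbs weight at least $1-\alpha$ and satisfies $F_{A_i}\ge F-\alpha$. Construct cells $B_j$ and an event $\mathcal B'$ for $V'$ in the same way. Pick points $x_i\in A_i$ and $y_j\in B_j$.

*Step 4: summation.* We first take $u=v=0$, and may assume $0\le f\le1$. Write $\langle f\rangle$ for the average over the two Gibbs measures, and put $\mathcal H=\{F>a,F'>b\}$. Define

$$\Sigma(s)=\sum_{i,j}f(x_i,y_j)\,\mathbf 1\{F_{A_i}>a-s,\ F'_{B_j}>b-s\}.$$

Let $\omega$ be $2\alpha$ plus the largest oscillation of $f$ on a product of cells. Outside $\mathcal B\cup\mathcal B'$, Step 3 gives

$$\Sigma(0)-\omega\mathbf 1_{\mathcal H}\le\langle f\rangle\mathbf 1_{\mathcal H}\le\Sigma(\alpha)+\omega\mathbf 1_{\mathcal H}.$$

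Both $\Sigma(0)$ and $\langle f\rangle\mathbf 1_{\mathcal H}$ are always at most $n_0^2\mathbf 1_{\mathcal H}$. By (13) and (17), for large $N$,

$$\frac{\mathbb E\Sigma(0)}{pp'}-e_\delta\le\frac{\mathbb E[f(\xi,\xi');\mathcal H]}{pp'}\le\frac{\mathbb E\Sigma(\alpha)}{pp'}+e_\delta,\tag{18}$$

where $e_\delta=c(\omega+n_0^2\alpha)\to0$ as $\delta\to0$.

The same bounds for the single field $V$, together with (10), show that

$$\sum_iw(A_i)\,\delta_{x_i}\to\nu\quad\text{weakly as }\delta\to0 .\tag{19}$$

By (16), $\nu$ has a bounded density. The same holds for $\nu'$.

Suppose that $f$ vanishes near the diagonal. For small $\delta$, Lemma 6 applies to every nonzero term of $\Sigma$, with $\gamma=G(x_i,y_j)$ and any prescribed $\zeta$. Equations (18) and (19) then give (5).

For arbitrary $f\ge0$, equations (13), (18) and (19) bound the upper limit in (5) by $c\iint f\,d\nu\,d\nu'$. The diagonal is null for $\nu\otimes\nu'$, and $e^{\theta\theta'G}$ is bounded. A continuous cutoff therefore removes the restriction on $f$.

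Finally, replacing $a$ by $a+u$ multiplies $p$ asymptotically by $e^{-\theta u}$. It leaves $w$ unchanged by (10), and hence leaves $\nu$ unchanged by (19). The same holds for $b$. This gives (5) for all $u,v$. ∎

***Limits of the conjectured formula.*** We now prove the Proposition. Let $V$ be the circular model on $N$ sites. Take $\beta=\beta'=\infty$ and levels with $1\ll a-m_\infty,\ b-m_\infty\ll L$. Put $p=\mathbb P(\max V>a)$. Replace each site $x$ by $k$ consecutive sites $(x,i)$, with $k$ fixed.

For (a), take a closed arc $A$ and independent standard Gaussians $g_{x,i}$. Set

$$W_{x,i}=V_x+g_{x,i}\quad(x\in A),\qquad W_{x,i}=V_x+g_{x,1}\quad(x\notin A).$$

This is a log-REM with constant variance and the macroscopic covariance of $V$.

Apply the dilation of Step 2 to compare $V_x+g_{x,1}$ on each of finitely many short arcs with $V$. It gives $\mathbb P(\max_x(V_x+g_{x,1})>a)\le cp$, with $c$ independent of $k$. On the other hand, looking at the maximiser of $V$ in $A$ gives, for fixed $t$,

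$$\mathbb P(\max W>a)\ge\big(|A|e^t+o(1)\big)\,p\;\mathbb P\big(\max_{i\le k}g_{x,i}>t\big).$$

Choosing $t$ and then $k$ large makes $\nu(A^c)$ arbitrarily small for the field $W$. By symmetry $\nu'=\nu$. By the Theorem, every limit point of the tail ratio has the form

$$\iint4\sin^2\pi(x-y)\,d\nu\,d\nu\le4\pi^2|A|^2+8\nu(A^c).$$

This is as small as we wish.

For (b), take $k=2$ and $W_{x,i}=V_x+(-1)^i\sigma g$, with a single standard Gaussian $g$. Formula (1) gives $2\cosh\sigma^2=2+O(\sigma^4)$. However, $\max W=\max V+\sigma|g|$ and $\min W=\min V-\sigma|g|$. Averaging (5) for $V$ over $g$ shows that the tail ratio of $W$ tends to

$$\frac{2\,\mathbb Ee^{2\sigma|g|}}{(\mathbb Ee^{\sigma|g|})^2}=2+2\Big(1-\frac2\pi\Big)\sigma^2+O(\sigma^3).$$

The two values differ for small $\sigma>0$. ∎

***Application to the span and to diffusion.*** Let $V$ be as in Corollary 1, and put $\mathcal S=F_\beta(V)+F_\beta(-V)$. At $\beta=\infty$ this is the span $\max V-\min V$. For $d=1$ and finite $\beta$, the diffusion constant in the periodised potential is $M^2e^{-\beta\mathcal S}$ [11,19]. Let $\widetilde{\mathcal S}$ be the same sum with its two terms made independent.

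**Corollary 2.** *If $1\ll z\ll L$, then*

$$\frac{\mathbb P(\mathcal S>2m_\beta+z)}{\mathbb P(\widetilde{\mathcal S}>2m_\beta+z)}\to R_\beta:=\iint e^{-\theta_0^2C(x,y)}\,dx\,dy .$$

*Proof.* Write $U=F_\beta(V)-m_\beta$, $U'=F_\beta(-V)-m_\beta$ and $T(z)=\mathbb P(U>z)$. We first note that

$$\lim_{\lambda\uparrow\theta_0}\liminf_N\mathbb Ee^{\lambda U}=\infty.\tag{20}$$

For $\beta=\infty$ this follows from the bound $\liminf_NT(t)\ge c\,te^{-t}$ for $t\ge1$ [6, Section 2]. For finite $\beta$, Lemma 1 and Fatou's lemma reduce it to $\mathbb EZ_\beta^{\theta_0/\beta}=\infty$. This holds because $Z_\beta$ has a tail of order $t^{-\theta_0/\beta}$ for $\beta\le1$ [9], and is a mixture of $1/\beta$-stable laws for $\beta>1$ [7].

By (20) and Lemma 3(a), $\liminf_N\mathbb E[e^{\theta_0U};0\le U\le r]\to\infty$ as $r\to\infty$. By (10), for fixed $r$,

$$\mathbb P(\widetilde{\mathcal S}>2m_\beta+z)\ge T(z)\big(\mathbb E[e^{\theta_0U};0\le U\le r]+o(1)\big).$$

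Thus $T(z)$ is negligible compared with the denominator.

For fixed $r$, the ranges $U\le r$ and $U>z-r$ contribute at most $2T(z-r)=O(T(z))$ to either probability. Cut the remaining range into intervals $(s,s+\varepsilon]$. By (5) and (10),

$$\frac{\mathbb P(s<U\le s+\varepsilon,\ U'>t)}{\mathbb P(s<U\le s+\varepsilon)\,T(t)}\to R_\beta$$

as $N\to\infty$ and then $r\to\infty$. The convergence is uniform for $r-1\le s,t\le z$, because the levels in (4) are arbitrary.

The choices $t=z-s$ and $t=z-s-\varepsilon$ give lower and upper bounds. They differ asymptotically by the factor $e^{\theta_0\varepsilon}$. Sum over the intervals and let $\varepsilon\to0$. ∎

Treating wells and barriers as independent thus misses exactly the factor $R_\beta$ in the probability of an anomalously slow sample. On the circle, (7) gives $R_\beta=\Gamma(1+2\beta^{-2})/\Gamma(1+\beta^{-2})^2$ for $\beta\le1$. It freezes at the value $2$ for $\beta\ge1$.

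***Conclusion.*** In their tails, two opposite extrema of a log-REM interact through the single weight $e^{-\theta\theta'C}$, whose charges are the decay rates of the marginal tails. The lattice-scale structure enters the ratio only through the one-point laws $\nu$ and $\nu'$. Formula (1) holds when these are uniform and can fail otherwise. The method does not give the bulk of the joint law for a general log-REM. It also leaves open the case of cross-covariances with a positive logarithmic singularity, where the integral in (5) may diverge.
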